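# Quantum Decoherence at Finite Temperatures and Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a large bath $E$ removes the coherences of a quantum system $S$ when $S+E$ is in a canonical thermal pure state. We show that at any coupling $\lambda$ the mean square coherence is, up to a controlled relative error, the sum of a fluctuation and a floor. The fluctuation is bounded above and below in terms of the free energies of the uncoupled parts. For a class of models that includes the spin rings simulated earlier, we prove that at every finite temperature the floor survives the thermodynamic limit at all but finitely many couplings. Exceptional couplings can occur. For an XY chain of three or more spins, coupled at one end to an arbitrary bath, the only exception is $\lambda=0$, and we give an explicit lower bound valid at all temperatures.

---

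A small part of a large quantum system can look thermal even when the whole is in a pure state [1]. To be described by its own canonical ensemble, that part must in particular have no coherence between its energy eigenstates. Whether enlarging the bath is enough to achieve this is a basic question of quantum statistical physics.

At infinite temperature it is enough [2]. Novotny *et al.* [3,4] studied finite temperatures using canonical thermal states [5]. They showed that the first order in $\lambda$ vanishes under a symmetry condition, and obtained free-energy formulas for $\lambda=0$ from a truncated Taylor expansion. Their simulations showed the coherence saturating with bath size. This led them to suggest that complete decoherence requires infinite temperature or vanishing coupling [4].

Later work has controlled the moments of such random states [6,7]. A separate literature studies the reduced, or mean-force, Gibbs state [8]. Its coherences have been calculated at weak coupling [9], at ultrastrong coupling to bosons [10], and at high temperature [11], and the state is explicitly solvable when system and bath form one free chain [12]. To our knowledge, these works give no lower bound on the coherence at intermediate coupling that is uniform in an interacting bath.

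In this Letter, we obtain such bounds. We first replace the perturbative result of Ref. [3] by estimates valid at every coupling, Eqs. (6) and (10). We then prove the suggestion of Ref. [4] up to finitely many couplings, Eq. (13), and show that this qualification is necessary. For XY chains we prove it without exceptions, Eq. (17).

The Hamiltonian is

$$H=H_0+\lambda V,\qquad H_0=H_S+H_E . \tag{1}$$

The Hilbert spaces have finite dimensions $D_S\ge2$ and $D_E$, and $0<\beta<\infty$. The partition functions of $H,H_0,H_S,H_E$ are $Z,Z_0,Z_S,Z_E$, taken at $\beta$ unless indicated. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms.

Let $\rho=e^{-\beta H}/Z$. The canonical thermal state is $|\Psi\rangle=|\xi\rangle/\|\xi\|$, where $|\xi\rangle$ is a circular complex Gaussian vector with covariance $\rho$. Averages over $\xi$ are written $\langle\langle\cdot\rangle\rangle$. Fix any eigenbasis $\{|i\rangle\}$ of $H_S$, with energies $E_i$. With $\tilde\rho=\mathrm{Tr}_E|\Psi\rangle\langle\Psi|$ and $\rho^G=\mathrm{Tr}_E\,\rho$, define

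$$\sigma^2=\sum_{i<j}|\tilde\rho_{ij}|^2,\qquad \sigma_G^2=\sum_{i<j}|\rho^G_{ij}|^2 . \tag{2}$$

Here $\sigma$ is the decoherence measure of Ref. [3], and we call $\sigma_G$ the floor. A commutator with $H_S$ has zero diagonal, so for any operator $O$ on $S$,

$$\big|\mathrm{Tr}\,\rho^G[H_S,O]\big|\le\sqrt2\,\sigma_G\,\|[H_S,O]\|_2 . \tag{3}$$

Free energies enter through

$$Q=\mathrm{Tr}\rho^2=\frac{Z(2\beta)}{Z(\beta)^2}=e^{-2\beta[F(2\beta)-F(\beta)]} \tag{4}$$

and the analogous $Q_S$ and $Q_E$. The leading term for $\langle\langle\sigma^2\rangle\rangle$ found in Ref. [3] is $\Phi_0=\frac12Q_E(1-Q_S)$.

The average over $\xi$ can be done exactly, by a device also used for the Scrooge ensemble [7]. Insert $\|\xi\|^{-4}=\int_0^\infty t\,e^{-t\|\xi\|^2}dt$. The exponential changes the covariance to $R_t=\rho(1+t\rho)^{-1}$. Wick's theorem then gives, for any operator $A$,

$$\langle\langle|\langle\Psi|A|\Psi\rangle|^2\rangle\rangle=\int_0^\infty\!dt\,\mu(t)\Big[|\mathrm{Tr}AR_t|^2+\mathrm{Tr}\,AR_tA^\dagger R_t\Big], \tag{5}$$

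where $\mu(t)=t/\det(1+t\rho)$. Summing over $A=|j\rangle\langle i|\otimes1$ with $i<j$ gives $\langle\langle\sigma^2\rangle\rangle$. The bracket at $t=0$ sums to $\sigma_G^2+\Phi$, where

$$\Phi=Z^{-2}\sum_{i<j}\mathrm{Tr}_E\,X_iX_j,\qquad X_i=\langle i|e^{-\beta H}|i\rangle .$$

Each $X_i$ is a positive operator on $E$.

*For every $H$ with $Q\le1/100$,*

$$(1-9\sqrt Q)^2\le\frac{\langle\langle\sigma^2\rangle\rangle}{\sigma_G^2+\Phi}\le(1+9\sqrt Q)^2 . \tag{6}$$

To prove this, write the bracket in Eq. (5) as $|y(t)|^2$, with $y(t)=(\mathrm{Tr}AR_t,\;R_t^{1/2}AR_t^{1/2})$ and the Hilbert–Schmidt norm on the second entry. Put $\eta=\sqrt Q$ and $f=\mathrm{Tr}A\rho A^\dagger\rho$. The eigenvalues $p_k$ of $\rho$ are at most $\eta$. In its eigenbasis,

$$|\mathrm{Tr}A(\rho-R_t)|\le t\sum_k|A_{kk}|p_k^2\le t\eta\sqrt f .$$

Each matrix element of the second entry of $y$ is multiplied by a factor in $[1-t\eta,1]$. Hence $|y(t)-y(0)|\le\sqrt2\,t\eta\,|y(0)|$.

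Concavity of the logarithm gives $te^{-t}\le\mu(t)\le t(1+t\eta)^{-1/\eta}$, and for $k=2,4$,

$$\int_0^\infty \frac{t^{k-1}\,dt}{(1+t\eta)^{1/\eta}}=\frac{(k-1)!}{\prod_{l=1}^k(1-l\eta)} .$$

For $\eta\le0.1$ we therefore have $1\le(\int\mu)^{1/2}\le1+1.8\eta$ and $\int t^2\mu\le20$. By the triangle inequality in $L^2(\mu\,dt)$, the square root of Eq. (5) differs from $|y(0)|$ by at most $(1.8+\sqrt{40})\eta|y(0)|\le9\eta|y(0)|$. Squaring and summing proves Eq. (6).

Applying the same estimate to $A-\mathrm{Tr}\rho A$ gives $\langle\langle(\sigma-\sigma_G)^2\rangle\rangle\le8(\Phi+Q\sigma_G^2)$, so the floor is also seen in a single state. Without any condition on $Q$, keeping only $t\le1$ in Eq. (5) gives $\langle\langle\sigma^2\rangle\rangle\ge\Phi/16$.

Next we compare $\Phi$ with its uncoupled value $\Phi_0$. Write $V=\sum_kA_k\otimes B_k$ and define

$$x=\beta|\lambda|\sum_k\|A_k\|\|B_k\|,\qquad \varphi(x)=e^x-1-x .$$

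We call the coupling *centered* if

$$\mathrm{Tr}\,e^{-\beta H_E}B_k=\mathrm{Tr}\,e^{-2\beta H_E}B_k=0\quad\text{for all }k. \tag{7}$$

*For every bath and every coupling,*

$$e^{-4x}\Phi_0\le\Phi\le\tfrac12e^{4x}Q_E,\qquad Q\le e^{4x}Q_SQ_E . \tag{8}$$

*If the coupling is centered, then also*

$$\sigma_G^2\le\tfrac12\varphi(x)^2, \tag{9}$$

$$\frac{\Phi_0}{[1+\varphi(x)]^2}\le\Phi\le\Phi_0+\tfrac12Q_E\,\varphi(2x). \tag{10}$$

We use the Dyson series of $e^{-\beta H}$, as in Araki's perturbation theory [13]. Its $n$th term is an integral over $s_0+\dots+s_n=\beta$, $s_l\ge0$, a simplex of volume $\beta^n/n!$. For any Hermitian $K$, Hölder's inequality gives

$$\|e^{-s_0K}C_1e^{-s_1K}\cdots C_ne^{-s_nK}\|_p\le(\mathrm{Tr}\,e^{-p\beta K})^{1/p}\prod_l\|C_l\| . \tag{11}$$

Let $U_n$ and $T_n$ be the $n$th terms of $\mathrm{Tr}_Ee^{-\beta H}$ and $\mathrm{Tr}_Se^{-\beta H}$, respectively. Apply Eq. (11) to the $S$ and $E$ factors separately. This gives

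$$\|U_n\|_1\le Z_0\frac{x^n}{n!},\qquad \|T_n\|_2\le Z_SZ_E(2\beta)^{1/2}\frac{x^n}{n!}.$$

Centering makes $U_1=0$ and $\mathrm{Tr}\,T_0T_1=0$. Together with the Peierls–Bogoliubov inequality, this gives $Z_0\le Z\le Z_0[1+\varphi(x)]$. Since $U_0$ is diagonal, Eq. (9) follows. Also,

$$\mathrm{Tr}\Big(\sum_iX_i\Big)^2=\mathrm{Tr}\Big(\sum_nT_n\Big)^2\le Z_S^2Z_E(2\beta)[1+\varphi(2x)].$$

For a bound in the other direction, the operator Jensen inequality gives $\ln X_i\ge-\beta\langle i|H|i\rangle$. The Golden–Thompson inequality, monotonicity of $\mathrm{Tr}\exp$ and the Peierls–Bogoliubov inequality [14] then give, for all $i$ and $j$,

$$\mathrm{Tr}X_iX_j\ge\mathrm{Tr}\,e^{-\beta(\langle i|H|i\rangle+\langle j|H|j\rangle)}\ge e^{-\beta(E_i+E_j)}Z_E(2\beta). \tag{12}$$

Summing over $i<j$ proves the lower bound in Eq. (10). The upper bound follows from $2Z^2\Phi=\mathrm{Tr}(\sum_iX_i)^2-\sum_i\mathrm{Tr}X_i^2$ and Eq. (12) with $i=j$.

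Without centering, $e^{-x}\le Z/Z_0\le e^x$, the last member of Eq. (12) acquires a factor $e^{-2x}$, and $1+\varphi(2x)$ is replaced by $e^{2x}$. This proves Eq. (8).

Since $\varphi(x)=O(x^2)$, Eqs. (9) and (10) recover the vanishing first order of Ref. [3] and bound all higher orders. The correction of order $x^2$ to $\Phi_0$ carries the factor $Q_E$, while $\sigma_G^2$ is $O(x^4)$.

For $\lambda=0$ and $\beta\to\infty$, with ground state degeneracies $g_S$ and $g_E$, Eq. (5) gives $\langle\langle\sigma^2\rangle\rangle=(g_S-1)/[2(g_Sg_E+1)]$. This is the formula of Ref. [2] on the ground space. For $g_S=2$, $g_E=1$ it equals $1/6$, whereas the truncated formula of Ref. [3] tends to $1/8$ in a large bath.

Now let the bath grow with $H_S$, $\beta$ and $\lambda$ fixed and $x$ bounded. Equations (6) and (8), together with $\langle\langle\sigma^2\rangle\rangle\ge\Phi/16$, show that

$$\langle\langle\sigma^2\rangle\rangle\to0\quad\Longleftrightarrow\quad Q_E\to0\ \text{ and }\ \sigma_G\to0 .$$

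To exclude complete decoherence it is therefore enough to bound the floor from below.

Suppose that $V$ is a fixed operator on a contact region $\partial$ of dimension $d$, made of a part $\partial S$ of the system and a part $\partial E$ of the bath. Write $H_0=K+W$, where $K$ acts trivially on $\partial$, and assume $\|W\|\le w$. For lattice baths with bounded local interactions, in any dimension, $w$ is independent of the bath size. We assume two further conditions.

(a) As an operator on $\partial$, $V$ has a nondegenerate ground state $|\chi\rangle$.

(b) The state $\rho^\infty\propto\tau\otimes e^{-\beta H_{\rm int}}$ of $S$ does not commute with $H_S$. Here $\tau=\mathrm{Tr}_{\partial E}|\chi\rangle\langle\chi|$, and $H_{\rm int}=\langle\chi|H_S|\chi\rangle$ acts on the part of $S$ outside $\partial$.

Neither condition involves $H_E$.

*For every $\Lambda\ge0$ there are constants $c>0$ and $M<\infty$, depending only on $\beta,\Lambda,H_S,V,w$, with the following property. For every bath there are complex numbers $z_1,\dots,z_n$, with $n\le M$, such that*

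$$\sigma_G(\lambda)\ge c\prod_{k=1}^n\min\{1,|\lambda-z_k|\}\qquad\text{for all }\lambda\ge-\Lambda . \tag{13}$$

*Along any sequence of such baths, $\langle\langle\sigma^2\rangle\rangle\to0$ holds for at most $M$ values of $\lambda\ge-\Lambda$.*

We first establish coherence at very large coupling, and then carry it to finite coupling by analyticity in $\lambda$.

Shift $V$ by a constant so that its ground state energy is zero, and let $g$ be its gap on $\partial$. Define $P=|\chi\rangle\langle\chi|\otimes1$, $P'=1-P$, and $H_\infty=\langle\chi|H_0|\chi\rangle$, with partition function $Z_\infty$. Since $H_\infty$ is a sum of a system term and a bath term, the state

$$\rho_*=|\chi\rangle\langle\chi|\otimes e^{-\beta H_\infty}/Z_\infty$$

reduces to $\rho^\infty$ on $S$. Its relative entropy with respect to $\rho$ is exactly $\ln(Z/Z_\infty)$.

For $\epsilon>0$ we have $PWP'+P'WP\ge-\epsilon P-(w^2/\epsilon)P'$. For $\lambda>0$, the choice $\epsilon=2w^2/(\lambda g)$ gives

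$$H\ge(H_\infty-\epsilon)P+(K-w+\lambda g/2)P' .$$

Since $H_\infty\le K+w$, it follows that $Z/Z_\infty\le e^{\beta\epsilon}+d\,e^{2\beta w-\beta\lambda g/2}$. Pinsker's inequality now yields

$$\tfrac12\|\rho-\rho_*\|_1^2\le\frac{2\beta w^2}{\lambda g}+d\,e^{2\beta w-\beta\lambda g/2}. \tag{14}$$

This is a bath-independent version, for bounded couplings, of the projected limit known from Ref. [10].

Let $O$ be $[H_S,[H_S,\rho^\infty]]$ divided by its Hilbert–Schmidt norm. Then $\sqrt2\sigma_G\ge|\mathrm{Tr}\,O\rho^G|$ by Eq. (3). Moreover, $\mathrm{Tr}\,O\rho^\infty$ is a positive multiple of $\|[H_S,\rho^\infty]\|_2^2$, so by (b) it equals some $2a>0$. By Eq. (14) there is a $\lambda_*\ge\max(1,\Lambda)$, independent of the bath, such that

$$\mathrm{Tr}\,O\rho^G\ge a\qquad\text{for all }\lambda\ge\lambda_* .$$

This gives Eq. (13) for those couplings.

For $|\lambda|\le\lambda_*$, consider the entire function

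$$G(\zeta)=Z_0^{-1}\,\mathrm{Tr}\big[O\,e^{-\beta(H_0+zV)}\big],\qquad z=\lambda_*(1+2\zeta).$$

Put $\theta=\beta\lambda_*\|V\|$. Equation (11) bounds the Dyson series for complex $z$ as well. Thus

$$|G(\zeta)|\le B:=e^{9\theta}\quad(|\zeta|\le4),\qquad |G(0)|\ge b:=ae^{-\theta}.$$

Both constants are independent of the bath. By Jensen's formula, the number $n$ of zeros $\zeta_k$ in $|\zeta|\le2$ is at most $M=\log_2(B/b)$.

We now use the standard minimum-modulus argument [15]. Write $G=h\prod_k(\zeta-\zeta_k)$. The maximum principle on $|\zeta|\le4$ gives $|h|\le2^{-n}B$, while $|h(0)|\ge2^{-n}b$. So $\ln(2^{-n}B/|h|)$ is nonnegative and harmonic in $|\zeta|<2$. By Harnack's inequality it is at most $3\ln(B/b)$ in $|\zeta|\le1$. Hence

$$|G(\zeta)|\ge\frac{b^4}{B^3}\prod_k|\zeta-\zeta_k|\qquad(|\zeta|\le1).$$

Real couplings $z=\lambda$ with $|\lambda|\le\lambda_*$ lie in this disc, and there $\sqrt2\sigma_G\ge e^{-\theta}|G|$. This proves Eq. (13), with $z_k=\lambda_*(1+2\zeta_k)$.

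Finally, the $z_k$ are bounded. Any sequence of baths therefore has a subsequence on which $n$ is constant and the $z_k$ converge. On it, $\sigma_G$ stays bounded away from zero at every $\lambda\geq-\Lambda$ other than the at most $M$ limit points. This proves the last assertion.

The argument uses no decay of correlations, so it also applies in ordered phases and at critical points of the bath.

Nonzero exceptional couplings do occur. Let $S$ be one spin with $H_S=\hat\sigma^z$, where $\hat\sigma^\alpha$ are the Pauli matrices, and let $V=\hat\sigma^x\otimes Y$. Here $Y$ acts on four bath spins on which $H_E$ acts trivially. Choose its eigenvalues to be $-3,2,-1,0$, with multiplicities $1,5,7,3$. Then (a), (b) and Eq. (7) hold, and

$$\rho^G_{12}\propto-\mathrm{Tr}\,\psi(\lambda Y),\qquad \psi(y)=\frac{y\sinh(\beta\sqrt{1+y^2})}{\sqrt{1+y^2}} .$$

The function $\psi$ is odd and has a positive cubic coefficient. Since $\mathrm{Tr}Y=0$ and $\mathrm{Tr}Y^3=6$, the element $\rho^G_{12}$ is negative for small $\lambda>0$. For large $\lambda$ the eigenvalue $-3$ dominates and it is positive. So it vanishes at some $\lambda>0$, whatever the rest of the bath may be.

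We now apply these results to the spin-1/2 rings of Refs. [3,4]. The system has $N=N_S\ge4$ spins, and

$$H_S=\sum_{j=1}^{N-1}h_j,\qquad h_j=\sum_\alpha h_j^\alpha,\qquad h_j^\alpha=-J_j^\alpha S_j^\alpha S_{j+1}^\alpha,$$

$$V=-\sum_{\nu\in\{1,N\}}\sum_\alpha\Delta_\nu^\alpha S_\nu^\alpha I_\nu^\alpha . \tag{15}$$

Here $\alpha=x,y,z$, all $J_j^\alpha\ne0$, and $I_1,I_N$ are two distinct bath spins. The bath has two-spin interactions of the same form, on any graph with bounded local strength. It is invariant under global $\pi$ rotations about each axis, which implies Eq. (7).

Each bond of $V$ is diagonal in the Bell basis, with level differences $(\Delta_\nu^\alpha\pm\Delta_\nu^{\alpha'})/2$ up to sign. So (a) holds when the three $|\Delta_\nu^\alpha|$ of each bond are distinct. This is almost surely true for the random couplings of Refs. [3,4].

In that case $\tau$ is maximally mixed and $H_{\rm int}=h_2+\dots+h_{N-2}$. Consequently,

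$$[H_S,H_{\rm int}]=[h_1,h_2]+[h_{N-1},h_{N-2}]\ne0,$$

because the first commutator is nonzero and is the only one acting on spin 1. Thus (b) holds at every temperature, and Eq. (13) applies. The open ferromagnetic chain of Ref. [3] is covered in the same way after $V\to-V$, since $-V$ has a singlet ground state.

For these rings the size of the floor at weak coupling can also be determined. *There are positive constants $\beta_0,\lambda_0,c_1,c_2$, independent of the bath size, such that*

$$c_1\beta^3\lambda^2\le\sigma_G\le c_2\beta^3\lambda^2\qquad(\beta\le\beta_0,\ |\lambda|\le\lambda_0). \tag{16}$$

The power of $\lambda$ was observed in Ref. [4], and the relevant high-temperature term appears in Ref. [11]. What remains is to show that it contributes to the coherence and that the errors are uniform.

Label the terms of $V$ by $k=(\nu,\alpha)$, with $A_k=-\Delta_\nu^\alpha S_\nu^\alpha$ and $B_k=I_\nu^\alpha$. Then

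$$U_2=\lambda^2Z_E\sum_{kl}\int_0^\beta\!du\,C_{kl}(u)\int_0^{\beta-u}\!ds\;e^{-(\beta-u-s)H_S}A_ke^{-uH_S}A_le^{-sH_S},$$

where $C_{kl}(u)=\mathrm{Tr}[e^{-(\beta-u)H_E}B_ke^{-uH_E}B_l]/Z_E$. Expanding in the terms of $H_E$ that touch $I_1,I_N$ and using Eq. (11) gives $C_{kl}=\delta_{kl}/4+O(\beta)$, uniformly in the bath.

Since $A_k^2\propto1$, the operator $U_2/Z_0$ is a multiple of the identity up to $O(\beta^3\lambda^2)$. The terms $U_n/Z_0$ with $n\ge3$ total $O(\beta^3|\lambda|^3)$. This proves the upper bound.

In $[H_S,U_2]$ the $s$ integrand is a total derivative, so

$$[H_S,U_2]=\lambda^2Z_E\sum_{kl}\int_0^\beta du\,C_{kl}(u)\big[A_ke^{-uH_S}A_l,\;e^{-(\beta-u)H_S}\big].$$

Project onto the Pauli strings whose support is exactly $\{1,2,3\}$. For $k\ne l$, the leading commutator $[A_kA_l,H_S]$ contains no such string, so these terms contribute $O(\beta^4)$. For $k=l$, the commutator is $u(\beta-u)[A_kH_SA_k,H_S]+O(\beta^3)$. The projection is therefore

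$$\lambda^2Z_E\Big\{-\frac{\beta^3}{48}\sum_{\alpha\neq\alpha'}(\Delta_1^\alpha)^2\,[h_1^{\alpha'},h_2]+O(\beta^4)\Big\}.$$

Different $\alpha'$ give different strings, so the sum is nonzero. For small $\beta_0$ and $\lambda_0$ it dominates both remainders. The lower bound follows from $\|[H_S,\rho^G]\|_2\le2\sqrt2\|H_S\|\sigma_G$.

In this regime, and for $Q\le1/100$, $\langle\langle\sigma^2\rangle\rangle$ is bounded above and below by constant multiples of $Q_E+\beta^6\lambda^4$. The uncoupled formula thus gives the right order of magnitude only while $\beta^6\lambda^4\lesssim Q_E$.

For XY chains the exceptional couplings can be excluded altogether. Take $H_S$ as in Eq. (15), but with $J_j^z=0$ and $N\ge3$. Let $H_E$ be arbitrary, and let $V$ be any Hermitian operator on spin 1 and the bath. Define the Majorana operators [16]

$$\gamma_j=\hat\sigma_j^{\alpha_j}\prod_{k>j}\hat\sigma_k^z ,$$

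with $\alpha_j=x$ for odd $j$ and $\alpha_j=y$ for even $j$. Put $\kappa_j=(-1)^jJ_j^{\alpha_j}/2$ and $\kappa=\max_j|\kappa_j|$, and define

$$r=i\lambda[V,\gamma_1],\qquad \Gamma=\mathrm{Tr}\rho r^2,\qquad \Omega=\max\{\kappa,\ \|[H,r]\|/\sqrt\Gamma\}.$$

*If $r\neq0$ and $\kappa_1\kappa_2\neq0$, then at every temperature and coupling*

$$\sigma_G\ge\frac{|\kappa_1\kappa_2|\,\Gamma}{185\,\kappa\sqrt{D_S}\,(\Omega+2\pi/\beta)^3}>0 . \tag{17}$$

The proof expresses one coherence as a sum of terms of equal sign. We have $H_S=\frac i2\sum_j\kappa_j\gamma_j\gamma_{j+1}$, plus a bilinear in the complementary Majorana operators that commutes with every $\gamma_j$. The strings point away from the bath, so $\gamma_j$ commutes with $V$ for $j\ge2$. With $\mathcal L=i[H,\cdot\,]$ and $\kappa_0=\kappa_N=0$,

$$\mathcal L\gamma_j=\kappa_j\gamma_{j+1}-\kappa_{j-1}\gamma_{j-1}+\delta_{j1}r . \tag{18}$$

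The operator $r$ anticommutes with every $\gamma_j$. For $j=1$ this follows from $[V,\gamma_1^2]=0$.

As in the recursion method [17], we use an inner product on operators, $(X,Y)=\frac12\mathrm{Tr}\rho(X^\dagger Y+YX^\dagger)$. On Hermitian operators it is real and $\mathcal L$ is antisymmetric. Also $(r,\gamma_j)=0$. Evaluation in the eigenbasis of $H$ gives

$$\tfrac12\mathrm{Tr}\rho[X^\dagger,Y]=\big(X,\tanh(-i\beta\mathcal L/2)\,Y\big).$$

Since $\mathrm{Tr}\rho[H,\gamma_1\gamma_3]=0$, we have $\mathrm{Tr}\rho^G[H_S,\gamma_1\gamma_3]=i\,\mathrm{Tr}\rho\,r\gamma_3=\frac i2\mathrm{Tr}\rho[r,\gamma_3]$. The partial fraction expansion of $\tanh$ then yields

$$\mathrm{Tr}\rho^G[H_S,\gamma_1\gamma_3]=\frac4\beta\sum_\omega\big(r,\mathcal L(\omega^2-\mathcal L^2)^{-1}\gamma_3\big), \tag{19}$$

where $\omega=(2n+1)\pi/\beta$ and $n=0,1,2,\dots$

Define $u^\pm=(\omega\pm\mathcal L)^{-1}r$ and $u_j^\pm=(u^\pm,\gamma_j)$. The summand in Eq. (19) is $(u_3^+-u_3^-)/2$. By Jensen's inequality for the spectral measure of $-\mathcal L^2$,

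$$m:=(u^\pm,r)=\big(r,\omega(\omega^2-\mathcal L^2)^{-1}r\big)\ge\frac{\Gamma\omega}{\omega^2+\Omega^2}.$$

By Eq. (18), the conditions $0=(r,\gamma_j)=(u^\pm,(\omega\mp\mathcal L)\gamma_j)$ read

$$\omega u_j^\pm\mp(\kappa_ju_{j+1}^\pm-\kappa_{j-1}u_{j-1}^\pm)=\pm m\,\delta_{j1}.$$

The bath enters this tridiagonal system only through the positive number $m$. Let $\Theta_{N+1}=1$, $\Theta_N=\omega$ and $\Theta_j=\omega\Theta_{j+1}+\kappa_j^2\Theta_{j+2}$. The determinant of the system is $\Theta_1>0$, and Cramer's rule gives $u_3^\pm=\pm m\kappa_1\kappa_2\Theta_4/\Theta_1$. Therefore

$$\mathrm{Tr}\rho^G[H_S,\gamma_1\gamma_3]=\frac{4\kappa_1\kappa_2}{\beta}\sum_\omega m\,\frac{\Theta_4}{\Theta_1}. \tag{20}$$

Every term of the sum is positive.

The recursion implies $\omega\le\Theta_j/\Theta_{j+1}\le(\omega^2+\kappa^2)/\omega$. Each term with $\omega\ge\Omega$ is thus at least $\Gamma/(16\omega^4)$. Comparison with an integral gives

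$$\sum_{\omega\ge\Omega}\omega^{-4}\ge\frac{\beta}{6\pi(\Omega+2\pi/\beta)^3}.$$

Finally, $\|[H_S,\gamma_1\gamma_3]\|_2\le\kappa\sqrt{3D_S}$. Equation (3) and $24\pi\sqrt6<185$ now prove Eq. (17).

The same argument holds with $x$ and $y$ exchanged. Hence, if $J^x$ and $J^y$ are nonzero on the first two bonds, *$\sigma_G=0$ if and only if $\lambda V$ acts trivially on spin 1.*

For a single bond $V=-\sum_\alpha\Delta^\alpha S_1^\alpha I^\alpha$, direct evaluation gives $r^2\ge\lambda^2(|\Delta^y|-|\Delta^z|)^2/4$. If the bath has bounded local strength, then $\|[H,r]\|=O(|\lambda|+\lambda^2)$. For $|\Delta^y|\ne|\Delta^z|$, Eq. (17) therefore becomes

$$\sigma_G\ge\frac{c\,\lambda^2}{(1+|\lambda|+1/\beta)^3}, \tag{21}$$

with $c>0$ independent of $\lambda$, $\beta$ and the bath size. This bound stays positive as the temperature goes to zero.

The condition $N\ge3$ cannot be relaxed. For $N=2$, with the bath and coupling of Eq. (15), the global $\pi$ rotations force $\rho^G$ to be diagonal in the Bell basis. That is an eigenbasis of $H_S$, and in it $\sigma_G=0$ at every coupling.

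To summarize, the free-energy formula of Ref. [3] describes the part of the coherence that a large bath removes, and it fixes the size of that part at every coupling up to bath-independent factors. The other part is a floor. For the previously simulated rings, at every finite temperature, the floor persists in the thermodynamic limit at all but finitely many couplings. For end-coupled XY chains it persists at every nonzero coupling.

These statements concern the equilibrium ensemble and not the approach to it. The constants in Eq. (13) are not optimized, and they deteriorate at low temperature. We have not decided whether Heisenberg chains have nonzero exceptional couplings outside the range of Eq. (16).

---

[1] S. Popescu, A. J. Short, and A. Winter, Nat. Phys. **2**, 754 (2006); S. Goldstein, J. L. Lebowitz, R. Tumulka, and N. Zanghì, Phys. Rev. Lett. **96**, 050403 (2006).

[2] F. Jin, K. Michielsen, M. A. Novotny, S. Miyashita, S. Yuan, and H. De Raedt, Phys. Rev. A **87**, 022117 (2013).

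[3] M. A. Novotny, F. Jin, S. Yuan, S. Miyashita, H. De Raedt, and K. Michielsen, arXiv:1502.03996.

[4] M. A. Novotny, F. Jin, S. Yuan, S. Miyashita, H. De Raedt, and K. Michielsen, Phys. Rev. A **93**, 032110 (2016).

[5] A. Hams and H. De Raedt, Phys. Rev. E **62**, 4365 (2000); S. Sugiura and A. Shimizu, Phys. Rev. Lett. **111**, 010401 (2013).

[6] S. Teufel, R. Tumulka, and C. Vogel, arXiv:2307.15624; M. McGinley and T. Schuster, arXiv:2511.17172; W.-K. Mok, T. Haug, W. W. Ho, and J. Preskill, arXiv:2601.00266.

[7] D. K. Mark *et al.*, arXiv:2403.11970; A. Venkatesh *et al.*, arXiv:2609.04121, Lemma S5.

[8] A. S. Trushechkin, M. Merkli, J. D. Cresser, and J. Anders, AVS Quantum Sci. **4**, 012301 (2022).

[9] G. Guarnieri, M. Kolář, and R. Filip, arXiv:1802.08283; A. Purkayastha *et al.*, arXiv:1906.06271; D. J. Strachan, arXiv:2611.03089.

[10] J. D. Cresser and J. Anders, Phys. Rev. Lett. **127**, 250601 (2021).

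[11] P. C. Burke, G. Nakerst, and M. Haque, arXiv:2311.10427.

[12] M. Campisi, D. Zueco, and P. Talkner, arXiv:1010.2620.

[13] H. Araki, Publ. Res. Inst. Math. Sci. **9**, 165 (1973).

[14] E. Carlen, Contemp. Math. **529**, 73 (2010). For Hermitian $K,W$ and positive definite $Y$ we use $\ln\langle i|Y|i\rangle\ge\langle i|\ln Y|i\rangle$, $\mathrm{Tr}\,e^Ke^W\ge\mathrm{Tr}\,e^{K+W}$, and $\ln\mathrm{Tr}\,e^{K+W}\ge\ln\mathrm{Tr}\,e^K+\mathrm{Tr}(We^K)/\mathrm{Tr}\,e^K$.

[15] B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996).

[16] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[17] H. Mori, Prog. Theor. Phys. **34**, 399 (1965).
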